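\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bw}{\bs{w}}
\newcommand{\bn}{\bs{n}}
\newcommand{\bd}{\bs{d}}
\newcommand{\bF}{\bs{F}}
\newcommand{\bJ}{\bs{J}}
\newcommand{\tbv}{\tilde{\bs{v}}}
\newcommand{\Lam}{\bs{\Lambda}}
\newcommand{\Eps}{\bs{\mathcal{E}}}
\newcommand{\Diss}{\mathcal{W}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\cpm}{c^{\pm}}
\newcommand{\dx}{\,\mathrm{d}\bs{x}}
\newcommand{\dS}{\,\mathrm{d}\sigma}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
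\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\title{A short existence proof for suitable weak solutions\\
to an anisotropic electrokinetic flow model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"omberg, Lasarzik and Plato proved that a three-dimensional
Navier--Stokes--Nernst--Planck--Poisson system with two different anisotropy
matrices has weak solutions obeying an energy inequality. We give a short proof
by a single Galerkin approximation, in which the electrochemical potentials are
polynomials and the Poisson equation is solved exactly. No equation or
coefficient is regularized. The proof does not need the director to be tangential
to the boundary, and it allows a discontinuous mobility matrix.
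\end{abstract}

\section{Introduction}

An electric field sets a fluid in motion if ions are dissolved in it. This effect
is used to pump and mix liquids in microfluidic devices. If the solvent is a
liquid crystal, then the mobility of the ions and the permittivity both depend on
the direction, and in general they do so in different ways.

H\"omberg, Lasarzik and Plato \cite{HLP} describe such a flow in a smooth bounded
domain $\Omega\subseteq\R^3$ by the system
\begin{subequations}\label{eq:system}
\begin{align}
 \partial_t\bv+(\bv\cdot\nabla)\bv-\Delta\bv+\nabla p+(c^+-c^-)\nabla\psi&=0,
 \qquad \nabla\cdot\bv=0,\\
 \partial_t\cpm+\nabla\cdot(\cpm\bv)
 -\nabla\cdot\big(\Lam(\nabla\cpm\pm\cpm\nabla\psi)\big)&=0,\\
 -\nabla\cdot(\Eps\nabla\psi)&=c^+-c^-
\end{align}
in $\Omega\times(0,T)$, with the conditions
\begin{equation}
 \bv=0,\qquad \Lam(\nabla\cpm\pm\cpm\nabla\psi)\cdot\bn=0,\qquad
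 \Eps\nabla\psi\cdot\bn+\tau\psi=\xi
\end{equation}
\end{subequations}
on the boundary $\Gamma$, whose outer normal is $\bn$. The unknowns are the
velocity $\bv$, the pressure $p$, the ion densities $\cpm\ge0$ and the electric
potential $\psi$. The constant $\tau>0$ and the applied potential $\xi$ are given.
In \cite{HLP} the mobility and the permittivity are
\begin{equation}\label{eq:director}
 \Lam=\bs I+\lambda\,\bd\otimes\bd,\qquad \Eps=\bs I+\varepsilon\,\bd\otimes\bd,
 \qquad \lambda,\varepsilon>0,
\end{equation}
for a director $\bd\in W^{1,\infty}(\Omega;\R^3)$ with $\bd\cdot\bn=0$ on $\Gamma$.

Without ions, \eqref{eq:system} is the Navier--Stokes system, for which Hopf
\cite{Hopf} constructed weak solutions by the Galerkin method. For scalar
diffusion coefficients and Robin conditions, global weak solutions in three
dimensions were obtained by Bothe, Fischer, Pierre and Rolland \cite{BFPR} without
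the fluid, and by Fischer and Saal \cite{FS} with it. The main theorem of
\cite{HLP} gives weak solutions of \eqref{eq:system}--\eqref{eq:director} that
satisfy an energy inequality. These are called suitable, and their weak-strong
uniqueness is shown in \cite{LP}. For Stokes flow and $\Lam=\Eps$, Cavalleri and
Plato \cite{CP} prove global well-posedness.

The proof in \cite{HLP} has two long parts. The first is the construction of
approximate solutions. Following \cite{FS}, it regularizes the system by three
resolvents and uses two fixed point arguments, semigroup theory and maximal
$L^p$-regularity. The second is a bound for $\nabla\sqrt{\cpm}$ and
$\nabla^2\psi$, which goes through third derivatives of $\psi$ and integration by
parts on $\Gamma$. On the two-dimensional torus, Du, Lee and Simonett
\cite[Sec.~2.2]{DLS} bound $\nabla\sqrt{\cpm}$ in a related model much more
directly: they replace the mobility by the permittivity in the dissipation before
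they expand the square. We use this device, and we absorb the one boundary term it
produces by a trace inequality, as is done in \cite{HLP}. By itself, however, the
device leaves the first part of the proof in place.

Our contribution is a construction that replaces this part. We take the
electrochemical potentials $\mu^\pm=\ln\cpm\pm\psi$ to be polynomials in $\bs x$
and recover $\psi$ and $\cpm$ from the exact Poisson equation. The approximate
problem is then an ordinary differential equation. Its densities are positive by
definition, and the energy identity holds exactly because $\mu^\pm$ are admissible
test functions. Its solutions are global because an unbounded sequence of
polynomials $\mu^\pm$ would contradict the conservation of mass. Only one limit has
to be taken, and there are no error terms to remove.

The scheme has several ancestors. Solving a nonlinear Poisson equation for given
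electrochemical potentials goes back to Gummel \cite{Gummel}, and the variational
treatment of that equation is classical, see \cite[App.~A]{CI}. Approximation in
entropy variables is a standard method \cite{Juengel,Egger}, which was applied to
charge transport in \cite{MXL,JL,DDGG}, among others. Existence proofs of this kind
usually add a regularizing term to control the entropy variables. We use instead
that a nonzero polynomial vanishes only on a null set, a property that plays a
similar role in maximum entropy moment problems \cite{BL}.

Section~\ref{sec:main} states the theorem and Section~\ref{sec:pre} lists the
textbook tools. The proof is in Section~\ref{sec:exist}, except for a standard
compactness lemma, which is proved in the Appendix.

\section{Main results}\label{sec:main}

We write $Q=\Omega\times(0,T)$ and $H^m=W^{m,2}$. The spaces $L^2_\sigma(\Omega)$
and $H^1_{0,\sigma}(\Omega)$ are the closures in $L^2$ and $H^1$ of the space
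$C^\infty_{0,\sigma}(\Omega)$ of solenoidal test fields. The subscript $+$ marks
nonnegative functions, and $C_w$ stands for weakly continuous functions. We put
$|\bs z|_{\bs A}^2=\bs A\bs z\cdot\bs z$, $c=(c^+,c^-)$ and $\rho=c^+-c^-$, and
$\sum_\pm$ is the sum over both signs. The function $h(s)=s(\ln s+1)$ is
continuous and convex on $[0,\infty)$, with
\[
 -1\le h(s)\le s^2\qquad\text{and}\qquad h(s)/s\to\infty\ \text{ as }s\to\infty.
\]
The Robin form, the energy and the dissipation are
\begin{align*}
 a(\psi,\phi)&=\int_\Omega\Eps\nabla\psi\cdot\nabla\phi\dx+\tau\int_\Gamma\psi\phi\dS,\\
 E(\bv,c,\psi)&=\int_\Omega\frac12|\bv|^2+\sum_\pm h(\cpm)\dx+\frac12a(\psi,\psi),\\
 \Diss(\bv,c,\psi)&=\int_\Omega|\nabla\bv|^2
   +\sum_\pm\big|2\nabla\sqrt{\cpm}\pm\sqrt{\cpm}\,\nabla\psi\big|_{\Lam}^2\dx .
\end{align*}
We also abbreviate
\begin{equation}\label{eq:FJ}
 \bF=(\bv\cdot\nabla)\bv+\rho\nabla\psi,\qquad
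 \bJ^\pm=\cpm\bv-\Lam(\nabla\cpm\pm\cpm\nabla\psi).
\end{equation}

\begin{ass}\label{ass}
The domain $\Omega\subseteq\R^3$ is smooth and bounded, $T,\tau>0$, and
$\xi\in H^1(0,T;H^2(\Gamma))$. The matrix fields
$\Lam\in L^\infty(\Omega;\R^{3\times3})$ and
$\Eps\in W^{1,\infty}(\Omega;\R^{3\times3})$ are symmetric and uniformly positive
definite.
\end{ass}

The solution concept is that of \cite[Def.~2.2]{HLP}.

\begin{definition}[Suitable weak solutions]\label{def}
A triple $(\bv,c,\psi)$ is a suitable weak solution of \eqref{eq:system} with
initial data $(\bv_0,c_0)$ if
\begin{equation}\label{eq:reg}
\begin{aligned}
 \bv&\in C_w([0,T];L^2_\sigma(\Omega))\cap L^2(0,T;H^1_0(\Omega))\cap L^{10/3}(Q),\\
 \cpm&\in C_w([0,T];L^1(\Omega)_+)\cap L^{5/4}(0,T;W^{1,5/4}(\Omega))\cap L^{5/3}(Q),\\
 \psi&\in C_w([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\\
 \sqrt{\cpm}&\in L^2(0,T;H^1(\Omega)),\qquad \sqrt{\cpm}\,\nabla\psi\in L^2(Q),
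\end{aligned}
\end{equation}
and if the following holds for every $t\in[0,T]$. For all
$\tbv\in C^1(\overline Q)\cap L^2(0,T;H^1_{0,\sigma}(\Omega))$,
$\tilde c\in C^1(\overline Q)$ and $\phi\in H^1(\Omega)\cap L^\infty(\Omega)$,
\begin{align}
 \int_\Omega(\bv\cdot\tbv)(t)-\bv_0\cdot\tbv(0)\dx
 &=\int_0^t\!\!\int_\Omega\bv\cdot\partial_t\tbv-\nabla\bv:\nabla\tbv-\bF\cdot\tbv\dx\ds,
 \label{eq:weak_v}\\
 \int_\Omega(\cpm\tilde c)(t)-\cpm_0\tilde c(0)\dx
 &=\int_0^t\!\!\int_\Omega\cpm\partial_t\tilde c+\bJ^\pm\cdot\nabla\tilde c\dx\ds,
 \label{eq:weak_c}\\
 a(\psi(t),\phi)&=\int_\Omega\rho(t)\phi\dx+\int_\Gamma\xi(t)\phi\dS,
 \label{eq:weak_psi}
\end{align}
and
\begin{equation}\label{eq:energy}
 E(\bv,c,\psi)\Big|_0^t+\int_0^t\Diss(\bv,c,\psi)\ds
 \le\int_0^t\!\!\int_\Gamma\psi\,\partial_t\xi\dS\ds .
\end{equation}
\end{definition}

\begin{thm}[Existence of suitable weak solutions]\label{thm}
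Under Assumption~\ref{ass}, system \eqref{eq:system} has a suitable weak solution
for all initial data $\bv_0\in L^2_\sigma(\Omega)$ and $\cpm_0\in L^2(\Omega)_+$.
\end{thm}

\begin{remark}
The matrices \eqref{eq:director} satisfy Assumption~\ref{ass} for every
$\bd\in W^{1,\infty}(\Omega;\R^3)$. Hence Theorem~\ref{thm} contains
\cite[Thm.~2.3]{HLP}, and the hypothesis $\bd\cdot\bn=0$ made there can be dropped.
\end{remark}

\section{Preliminaries}\label{sec:pre}

From now on Assumption~\ref{ass} is in force.

\subsection{Embeddings and traces}

We use the embeddings $H^2(\Omega)\hookrightarrow C(\overline\Omega)$,
$H^2(\Gamma)\hookrightarrow C(\Gamma)$ and
\begin{equation}\label{eq:103}
 L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))
 \hookrightarrow L^{10/3}(Q)\cap L^2(0,T;L^6(\Omega)).
\end{equation}
The trace operator is bounded from $W^{1,1}(\Omega)$ to $L^1(\Gamma)$ and from
$H^1(\Omega)$ to $L^4(\Gamma)$. For $u\in H^1(\Omega)$, we apply the first bound to
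$u^2$ and the second to $u$. With H\"older's inequality this gives
\begin{equation}\label{eq:trace}
 \norm{u^2}_{L^{4/3}(\Gamma)}\le\norm{u}_{L^2(\Gamma)}\norm{u}_{L^4(\Gamma)}
 \le C\norm{u}_{L^2(\Omega)}^{1/2}\norm{u}_{H^1(\Omega)}^{3/2}.
\end{equation}

\subsection{The Robin problem}

Since $\tau>0$, the form $a$ is an equivalent scalar product on $H^1(\Omega)$. For
$f\in L^1(\Omega)$ and $\zeta\in H^2(\Gamma)$, we call $\psi\in H^1(\Omega)$ the
\emph{potential of} $(f,\zeta)$ if
\begin{equation}\label{eq:robin}
 a(\psi,\phi)=\int_\Omega f\phi\dx+\int_\Gamma\zeta\phi\dS
 \qquad\text{for all }\phi\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
These test functions are dense in $H^1(\Omega)$. So there is at most one potential,
and for $f\in L^2(\Omega)$ the identity extends to all $\phi\in H^1(\Omega)$.

Classical elliptic theory for Lipschitz coefficients \cite[Sec.~2.4.2]{Grisvard}
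states that, for $q\in L^\infty(\Omega)_+$,
\begin{equation}\label{eq:iso}
 \psi\mapsto\big(-\nabla\cdot(\Eps\nabla\psi)+q\psi,\ \Eps\nabla\psi\cdot\bn+\tau\psi\big)
\end{equation}
is an isomorphism from $H^2(\Omega)$ onto $L^2(\Omega)\times H^{1/2}(\Gamma)$. In
particular, the potential exists for $f\in L^2(\Omega)$, and
\begin{equation}\label{eq:H2}
 \norm{\psi}_{H^2(\Omega)}\le C\big(\norm{f}_{L^2(\Omega)}+\norm{\zeta}_{H^2(\Gamma)}\big).
\end{equation}

\begin{lem}\label{lem:pot}
Let $f_j\wto f$ in $L^1(\Omega)$ and $\zeta_j\to\zeta$ in $H^2(\Gamma)$. If the pairs
$(f_j,\zeta_j)$ have potentials $\psi_j$ that are bounded in $H^1(\Omega)$, then
$(f,\zeta)$ has a potential $\psi$, and $\psi_j\wto\psi$ in $H^1(\Omega)$.
\end{lem}

\begin{proof}
The weak limit of any weakly convergent subsequence satisfies \eqref{eq:robin},
which has at most one solution.
\end{proof}

\subsection{A compactness lemma}

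The next lemma is a version of the usual argument of Hopf \cite{Hopf} and
Aubin--Lions \cite{Simon}. It will serve for both the velocity and the densities.
Its proof is in the Appendix.

\begin{lem}\label{lem:compact}
Let $K\subseteq L^1(\Omega;\R^m)$ be weakly compact, and let
$\phi_1,\phi_2,\ldots\in L^\infty(\Omega;\R^m)$ separate the points of $K$. Let
$u_k\colon[0,T]\to K$ be bounded in $L^1(0,T;W^{1,1}(\Omega))$, and suppose that for
each $j$ the functions $t\mapsto\int_\Omega u_k(t)\cdot\phi_j\dx$ are
equicontinuous. Then there is a weakly continuous $u\colon[0,T]\to K$ such that,
along a subsequence,
\[
 u_k(t)\wto u(t)\ \text{ in }L^1(\Omega)\text{ for every }t\in[0,T],
 \qquad u_k\to u\ \text{ in }L^1(Q).
\]
\end{lem}

\section{Existence of suitable weak solutions}\label{sec:exist}

We first express $c$ and $\psi$ through the electrochemical potentials and solve a
Galerkin system in these variables for a short time. Two energy estimates follow.
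The first makes the Galerkin solutions global, and the second gives the compactness
needed for the limit.

\subsection{The electrochemical potentials as unknowns}

Let $Y=C(\overline\Omega)^2$.

\begin{lem}[Change of variables]\label{lem:PB}
For each $(\mu,\zeta)\in Y\times H^2(\Gamma)$ there is exactly one pair
$(c,\psi)\in Y\times H^2(\Omega)$ such that
\begin{equation}\label{eq:PB}
 \cpm=\e^{\mu^\pm\mp\psi}\qquad\text{and}\qquad
 \psi\text{ is the potential of }(c^+-c^-,\zeta).
\end{equation}
We write $c=\Con(\mu,\zeta)$ and $\psi=\Psi(\mu,\zeta)$. These maps have the following
properties.
\begin{enumerate}
 \item[\textup{(i)}] The map $(\Con,\Psi)\colon Y\times H^2(\Gamma)\to Y\times H^2(\Omega)$
 is of class $C^1$.
 \item[\textup{(ii)}] We have $\int_\Omega\big(D_\mu\Con(\mu,\zeta)\eta\big)\cdot\eta\dx>0$
 for all $\eta\in Y\setminus\{0\}$.
 \item[\textup{(iii)}] For each $\zeta$, the range of $\Con(\cdot,\zeta)$ contains all
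 pairs of strictly positive functions in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider on $H^1(\Omega)$ the functional
\[
 \psi\mapsto\int_\Omega\frac12|\nabla\psi|_{\Eps}^2+\e^{\mu^+-\psi}+\e^{\mu^-+\psi}\dx
 +\int_\Gamma\frac\tau2\psi^2-\zeta\psi\dS\ \in(-\infty,\infty].
\]
It is finite at $0$, coercive, strictly convex where finite, and lower
semicontinuous by Fatou's lemma. Hence it has a unique minimizer $\psi$. Let $M$ be
an upper bound for $|\mu^\pm|$ and $|\zeta|/\tau$. The convex functions
$s\mapsto\e^{\mu^+-s}+\e^{\mu^-+s}$ and $s\mapsto\frac\tau2s^2-\zeta s$ are minimal
at $(\mu^+-\mu^-)/2$ and $\zeta/\tau$, and both points lie in $[-M,M]$. Truncating
$\psi$ at $\pm M$ therefore does not increase the functional, so $|\psi|\le M$.
Variation in bounded directions now gives \eqref{eq:PB}, and $\psi\in H^2(\Omega)$
by \eqref{eq:H2}. Since $\e^{\mu^+-s}-\e^{\mu^-+s}$ decreases in $s$, any two
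solutions satisfy $a(\psi_1-\psi_2,\psi_1-\psi_2)\le0$ and thus coincide.

(i) The solution $\psi$ is the zero of
\[
 (\psi,\mu,\zeta)\mapsto\big(-\nabla\cdot(\Eps\nabla\psi)-\e^{\mu^+-\psi}+\e^{\mu^-+\psi},\
 \Eps\nabla\psi\cdot\bn+\tau\psi-\zeta\big).
\]
This map is $C^1$ from $H^2(\Omega)\times Y\times H^2(\Gamma)$ to
$L^2(\Omega)\times H^{1/2}(\Gamma)$, because
$H^2(\Omega)\hookrightarrow C(\overline\Omega)$. Its derivative in $\psi$ is the
isomorphism \eqref{eq:iso} with $q=c^++c^-$. By the implicit function theorem
$\Psi$ is $C^1$, and then so is $\Con$.

(ii) Let $\dot c=D_\mu\Con\,\eta$ and $\dot\psi=D_\mu\Psi\,\eta$. Differentiating
\eqref{eq:PB} shows that $\eta^\pm=\dot c^\pm/\cpm\pm\dot\psi$ and that $\dot\psi$ is
the potential of $(\dot c^+-\dot c^-,0)$. Hence
\[
 \int_\Omega\dot c\cdot\eta\dx
 =\sum_\pm\int_\Omega\frac{|\dot c^\pm|^2}{\cpm}\dx+a(\dot\psi,\dot\psi).
\]
The right-hand side is positive unless $\dot c=0$ and $\dot\psi=0$, in which case
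$\eta=0$.

(iii) Given $c$, let $\psi$ be the potential of $(c^+-c^-,\zeta)$ and put
$\mu^\pm=\ln\cpm\pm\psi$.
\end{proof}

\subsection{Local existence of a solution to a Galerkin system}

Let $X_k$ be the space of polynomials on $\R^3$ of degree at most $k$. Choose a
sequence $\bw_1,\bw_2,\ldots$ in $C^\infty_{0,\sigma}(\Omega)$ that is dense in
$H^1_{0,\sigma}(\Omega)$, and let $V_k$ be the span of $\bw_1,\dots,\bw_k$. We look for
a curve $(\bv_k,\mu_k)$ in $V_k\times X_k^2$ and set
\[
 c_k(t)=\Con(\mu_k(t),\xi(t)),\qquad \psi_k(t)=\Psi(\mu_k(t),\xi(t)).
\]
The symbols $\rho_k,\bF_k,\bJ_k^\pm,E_k,\Diss_k$ denote the quantities of
Section~\ref{sec:main} formed from $(\bv_k,c_k,\psi_k)$. By construction,
\begin{equation}\label{eq:gal_psi}
 a(\psi_k,\phi)=\int_\Omega\rho_k\phi\dx+\int_\Gamma\xi\phi\dS
 \qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
By the chain rule, $\cpm_k(t)$ and its square root lie in $H^1(\Omega)$, and
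\begin{equation}\label{eq:chain}
 \cpm_k\nabla\mu_k^\pm=\nabla\cpm_k\pm\cpm_k\nabla\psi_k,\qquad
 \sqrt{\cpm_k}\,\nabla\mu_k^\pm=2\nabla\sqrt{\cpm_k}\pm\sqrt{\cpm_k}\,\nabla\psi_k .
\end{equation}
The Galerkin system is
\begin{subequations}\label{eq:gal}
\begin{align}
 \int_\Omega\partial_t\bv_k\cdot\bw\dx
 &=-\int_\Omega\nabla\bv_k:\nabla\bw+\bF_k\cdot\bw\dx&&\text{for all }\bw\in V_k,
 \label{eq:gal_v}\\
 \int_\Omega\partial_t\cpm_k\,\phi\dx
 &=\int_\Omega\bJ_k^\pm\cdot\nabla\phi\dx&&\text{for all }\phi\in X_k.
 \label{eq:gal_c}
\end{align}
\end{subequations}

Let $\bv_k(0)$ be the $L^2$-projection of $\bv_0$ onto $V_k$. The strictly positive
functions in $C(\overline\Omega)$ are dense in $L^2(\Omega)_+$, and polynomials are
dense in $C(\overline\Omega)$. By Lemma~\ref{lem:PB}\,(i) and (iii), we can thus choose
$\mu_k(0)\in X_k^2$ with $c_k(0)\to c_0$ in $L^2(\Omega)^2$. By \eqref{eq:H2},
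$\psi_k(0)$ then converges in $H^2(\Omega)$ to the potential $\psi_0$ of
$(c_0^+-c_0^-,\xi(0))$. Since $|h(s)|\le1+s^2$, it follows that
\begin{equation}\label{eq:E0}
 E_k(0)\to E(\bv_0,c_0,\psi_0).
\end{equation}

\begin{lem}[Local solution]\label{lem:local}
With these initial values, \eqref{eq:gal} has a locally absolutely continuous
solution $(\bv_k,\mu_k)$ on an interval $I_k\subseteq[0,T]$ containing $0$, such that
$I_k=[0,T]$ or $(\bv_k,\mu_k)$ is unbounded on $I_k$.
\end{lem}

\begin{proof}
Insert $\partial_tc_k=D_\mu\Con\,\partial_t\mu_k+D_\zeta\Con\,\partial_t\xi$ into
\eqref{eq:gal_c}. By Lemma~\ref{lem:PB}\,(ii), the matrix multiplying
$\partial_t\mu_k$ is positive definite. So \eqref{eq:gal} is an equation
\[
 y'=f(y,\xi(t))+g(y,\xi(t))\,\partial_t\xi(t)
\]
for $y=(\bv_k,\mu_k)$, where $f$ and the operator-valued function $g$ are continuous
by Lemma~\ref{lem:PB}\,(i). The set $\xi([0,T])$ is compact in $H^2(\Gamma)$. For $y$
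in a bounded set, the right-hand side is therefore dominated by a multiple of the
integrable function $1+\norm{\partial_t\xi}_{H^2(\Gamma)}$. Carath\'eodory's existence
and continuation theorems \cite[Sec.~I.5]{Hale} give the claim.
\end{proof}

By Lemma~\ref{lem:PB}\,(i), the curve $(c_k,\psi_k)$ is of class $W^{1,1}$ on compact
subintervals of $I_k$, with values in $Y\times H^2(\Omega)$. On such intervals
$\cpm_k$ is bounded away from zero. This justifies the time derivatives taken below.

\subsection{Energy estimates}

In what follows, $C$ may depend on the data but not on $k$ or $t$.

\begin{propo}[Energy estimate I]\label{prop:I}
For all $t\in I_k$ we have $\int_\Omega\cpm_k(t)\dx=\int_\Omega\cpm_k(0)\dx$ and
\begin{equation}\label{eq:identity}
 E_k(t)+\int_0^t\Diss_k\ds=E_k(0)+\int_0^t\!\!\int_\Gamma\psi_k\,\partial_t\xi\dS\ds .
\end{equation}
Moreover,
\begin{equation}\label{eq:I}
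 \norm{\bv_k(t)}_{L^2(\Omega)}+\norm{\psi_k(t)}_{H^1(\Omega)}
 +\sum_\pm\int_\Omega\cpm_k(t)+|h(\cpm_k(t))|\dx+\int_0^t\Diss_k\ds\le C .
\end{equation}
\end{propo}

\begin{proof}
The choice $\phi=1$ in \eqref{eq:gal_c} gives the conservation of mass. Next we take
the polynomial $\phi=\mu_k^\pm+2=h'(\cpm_k)\pm\psi_k$ and sum over both signs. Using
\eqref{eq:chain} and $\int_\Omega\bv_k\cdot\nabla\cpm_k\dx=0$, we get
\[
 \ddt\sum_\pm\int_\Omega h(\cpm_k)\dx+\int_\Omega\psi_k\,\partial_t\rho_k\dx
 +\sum_\pm\int_\Omega\cpm_k|\nabla\mu_k^\pm|_{\Lam}^2\dx
 =\int_\Omega\rho_k\nabla\psi_k\cdot\bv_k\dx .
\]
We differentiate \eqref{eq:gal_psi} in time and then put $\phi=\psi_k$, which gives
\[
 \int_\Omega\psi_k\,\partial_t\rho_k\dx
 =\frac12\ddt a(\psi_k,\psi_k)-\int_\Gamma\psi_k\,\partial_t\xi\dS .
\]
For $\bw=\bv_k$ the convective term in \eqref{eq:gal_v} vanishes, and so
\[
 \frac12\ddt\int_\Omega|\bv_k|^2\dx+\int_\Omega|\nabla\bv_k|^2\dx
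 =-\int_\Omega\rho_k\nabla\psi_k\cdot\bv_k\dx .
\]
These three identities and \eqref{eq:chain} yield \eqref{eq:identity}. Since $h\ge-1$,
\[
 \int_\Gamma\psi_k\,\partial_t\xi\dS
 \le E_k+2|\Omega|+\frac1{2\tau}\norm{\partial_t\xi}_{L^2(\Gamma)}^2 .
\]
Now \eqref{eq:I} follows from \eqref{eq:E0}, Gronwall's inequality and the
conservation of mass.
\end{proof}

\begin{propo}[Energy estimate II]\label{prop:II}
We have
\begin{equation}\label{eq:II}
 \int_{I_k}\sum_\pm\Big(\big\lVert\sqrt{\cpm_k}\big\rVert_{H^1(\Omega)}^2
 +\big\lVert\sqrt{\cpm_k}\,\nabla\psi_k\big\rVert_{L^2(\Omega)}^2\Big)
 +\norm{\psi_k}_{H^2(\Omega)}^2\dt\le C .
\end{equation}
\end{propo}

\begin{proof}
Fix $t\in I_k$ and drop the index $k$. As in \cite[Sec.~2.2]{DLS}, we first use
$|\cdot|_{\Eps}^2\le C|\cdot|_{\Lam}^2$ and only then expand the square:
\begin{align*}
 C\,\Diss
 &\ge\sum_\pm\int_\Omega\big|2\nabla\sqrt{\cpm}\pm\sqrt{\cpm}\,\nabla\psi\big|_{\Eps}^2\dx\\
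 &=\sum_\pm\int_\Omega4\big|\nabla\sqrt{\cpm}\big|_{\Eps}^2+\cpm|\nabla\psi|_{\Eps}^2\dx
 +2\int_\Omega\Eps\nabla\psi\cdot\nabla\rho\dx .
\end{align*}
The Poisson equation \eqref{eq:gal_psi} has not been discretized, so we may test it
with $\rho$:
\[
 \int_\Omega\Eps\nabla\psi\cdot\nabla\rho\dx
 =\int_\Omega\rho^2\dx+\int_\Gamma(\xi-\tau\psi)\rho\dS .
\]
By \eqref{eq:I}, $\xi-\tau\psi$ is bounded in $L^4(\Gamma)$ and $\sqrt{\cpm}$ is
bounded in $L^2(\Omega)$. Hence \eqref{eq:trace} and Young's inequality give, for
every $\delta>0$,
\[
 \Big|\int_\Gamma(\xi-\tau\psi)\rho\dS\Big|
 \le C\sum_\pm\big\lVert\sqrt{\cpm}\big\rVert_{H^1(\Omega)}^{3/2}
 \le\delta\sum_\pm\big\lVert\nabla\sqrt{\cpm}\big\rVert_{L^2(\Omega)}^2+C(\delta).
\]
For small $\delta$ we conclude that
\[
 \sum_\pm\int_\Omega\big|\nabla\sqrt{\cpm}\big|^2+\cpm|\nabla\psi|^2\dx
 +\int_\Omega\rho^2\dx\le C(1+\Diss).
\]
It remains to integrate in time and to apply \eqref{eq:I} and \eqref{eq:H2}.
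\end{proof}

\subsection{Limit passage}

By \eqref{eq:I}, all the functions $\cpm_k(t)$ belong to one set of the form
\begin{equation}\label{eq:K}
 K=\Big\{u\in L^1(\Omega)_+:\ \int_\Omega h(u)\dx\le C\Big\}.
\end{equation}
This set is uniformly integrable because $h$ is superlinear. It is also convex, and
closed by Fatou's lemma. By the Dunford--Pettis theorem it is weakly compact.

\begin{lem}[Global solution]\label{lem:global}
For every $k$ we have $I_k=[0,T]$.
\end{lem}

\begin{proof}
Fix $k$. By Lemma~\ref{lem:local} and \eqref{eq:I}, it suffices to show that
$\mu_k^\pm$ is bounded on $I_k$. Suppose that
$r_j=\norm{\mu_k^+(t_j)}_{C(\overline\Omega)}\to\infty$ for some $t_j\in I_k$. Along a
subsequence, $\mu_k^+(t_j)/r_j$ converges uniformly to a nonzero polynomial
$P\in X_k$. By \eqref{eq:I} and Rellich's theorem, we may also assume that
$\psi_k(t_j)$ converges almost everywhere to a finite limit. Then, almost everywhere,
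\[
 c_k^+(t_j)=\e^{\mu_k^+(t_j)-\psi_k(t_j)}\to
 \begin{cases}\infty&\text{on }\Omega\cap\{P>0\},\\0&\text{on }\Omega\cap\{P<0\}.\end{cases}
\]
The first set is null by Fatou's lemma, since the mass is bounded. The set
$\{P=0\}$ is null because $P$ is a nonzero polynomial. Hence $c_k^+(t_j)\to0$ almost
everywhere, and by uniform integrability also in $L^1(\Omega)$. This contradicts
$\int_\Omega c_k^+(t_j)\dx=\int_\Omega c_k^+(0)\dx>0$. The same argument applies to
$\mu_k^-$.
\end{proof}

\begin{propo}[Convergence]\label{prop:conv}
There is a triple $(\bv,c,\psi)$ with the regularity \eqref{eq:reg} such that, along
a subsequence,
\begin{subequations}\label{eq:conv}
\begin{align}
 (\bv_k,\cpm_k,\psi_k)(t)&\wto(\bv,\cpm,\psi)(t)
 &&\text{in }L^2\times L^1\times H^1\text{ for all }t\in[0,T],\label{eq:conv_t}\\
 \big(\bv_k,\sqrt{\cpm_k},\psi_k\big)&\wto\big(\bv,\sqrt{\cpm},\psi\big)
 &&\text{in }L^2(0,T;H^1(\Omega)),\label{eq:conv_H1}\\
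 \sqrt{\cpm_k}\,\nabla\psi_k&\wto\sqrt{\cpm}\,\nabla\psi
 &&\text{in }L^2(Q),\label{eq:conv_drift}\\
 (\bF_k,\bJ_k^\pm)&\wto(\bF,\bJ^\pm)
 &&\text{in }L^{10/9}(Q),\label{eq:conv_FJ}
\end{align}
\end{subequations}
where $\bF$ and $\bJ^\pm$ are given by \eqref{eq:FJ}.
\end{propo}

\begin{proof}
By \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:103}, the functions $\bv_k$ and
$\sqrt{\cpm_k}$ are bounded in $L^{10/3}(Q)$. By H\"older's inequality, the products
\begin{equation}\label{eq:products}
 (\bv_k\cdot\nabla)\bv_k,\qquad
 \nabla\cpm_k=2\sqrt{\cpm_k}\,\nabla\sqrt{\cpm_k},\qquad
 \cpm_k\nabla\psi_k=\sqrt{\cpm_k}\,\Big(\sqrt{\cpm_k}\,\nabla\psi_k\Big)
\end{equation}
are bounded in $L^{5/4}(Q)$, and $\cpm_k\bv_k$ is bounded in $L^{10/9}(Q)$. Thus
$\bF_k$ and $\bJ_k^\pm$ are bounded in $L^{10/9}(Q)$. For fixed $j$ and a fixed
monomial $\phi$, system \eqref{eq:gal} then bounds the time derivatives of
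$\int_\Omega\bv_k\cdot\bw_j\dx$ and $\int_\Omega\cpm_k\phi\dx$ in $L^{10/9}(0,T)$ for
all large $k$. So these functions are equicontinuous.

We apply Lemma~\ref{lem:compact} to $\cpm_k$, with the set \eqref{eq:K} and the
monomials. We also apply it to $\bv_k$, with the fields $\bw_j$ and a closed ball of
$L^2_\sigma(\Omega)$, on which the weak topologies of $L^1$ and $L^2$ agree. This gives
weakly continuous limits $\bv$ and $\cpm$ as in \eqref{eq:conv_t}, with strong
convergence in $L^1(Q)$. From $|\sqrt r-\sqrt s|^2\le|r-s|$ and the bounds in
$L^{10/3}(Q)$ we obtain
\begin{equation}\label{eq:strong}
 \bv_k\to\bv\quad\text{and}\quad\sqrt{\cpm_k}\to\sqrt{\cpm}\qquad\text{in }L^3(Q).
\end{equation}

By \eqref{eq:I} and Lemma~\ref{lem:pot}, for every $t$ the sequence $\psi_k(t)$
converges weakly in $H^1(\Omega)$ to the potential $\psi(t)$ of $(\rho(t),\xi(t))$, and
$\norm{\psi(t)}_{H^1(\Omega)}\le C$. The same lemma, applied to $\psi(t_j)$ for
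$t_j\to t$, shows that $\psi$ is weakly continuous. The limits in \eqref{eq:conv_H1}
are now identified, so \eqref{eq:conv_H1} follows from \eqref{eq:I} and \eqref{eq:II}.

The product in \eqref{eq:conv_drift} has one factor that converges strongly in
$L^2(Q)$ and one that converges weakly. It therefore converges weakly in $L^1(Q)$,
and by \eqref{eq:II} also weakly in $L^2(Q)$. The same reasoning then applies to the
products \eqref{eq:products} in $L^{5/4}(Q)$, while $\cpm_k\bv_k\to\cpm\bv$ in $L^1(Q)$
by \eqref{eq:strong}. This proves \eqref{eq:conv_FJ}. The limits inherit all the
uniform bounds above, which gives \eqref{eq:reg}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm})]
Let $(\bv,c,\psi)$ be the limit from Proposition~\ref{prop:conv}. It satisfies
\eqref{eq:reg} and \eqref{eq:weak_psi}, and its value at $t=0$ is $(\bv_0,c_0,\psi_0)$.
We integrate \eqref{eq:gal} over $(0,t)$ and use \eqref{eq:conv}. For every
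$t\in[0,T]$, this gives
\begin{align*}
 \int_\Omega(\bv(t)-\bv_0)\cdot\bw\dx
 &=-\int_0^t\!\!\int_\Omega\nabla\bv:\nabla\bw+\bF\cdot\bw\dx\ds,\\
 \int_\Omega(\cpm(t)-\cpm_0)\phi\dx
 &=\int_0^t\!\!\int_\Omega\bJ^\pm\cdot\nabla\phi\dx\ds
\end{align*}
for $\bw=\bw_j$ and for polynomials $\phi$. Since $\bv$ and $\sqrt{\cpm}$ lie in
$L^2(0,T;L^6(\Omega))$, factoring as in \eqref{eq:products} shows that
$\bF\in L^1(0,T;L^{3/2}(\Omega))$. By density, the two identities therefore hold for
all $\bw\in H^1_{0,\sigma}(\Omega)$ and $\phi\in C^1(\overline\Omega)$.

The product rule for absolutely continuous functions now gives \eqref{eq:weak_v} and
\eqref{eq:weak_c} for finite sums of test functions $\theta(t)\bw$ and
$\theta(t)\phi$ with Lipschitz $\theta$. For general $\tbv$ and $\tilde c$, the
piecewise affine interpolants in time are such sums; note that
$\tbv(t)\in H^1_{0,\sigma}(\Omega)$ for every $t$ by continuity. The interpolants
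converge to $\tbv$ and $\tilde c$ in $W^{1,\infty}(Q)$, so \eqref{eq:weak_v} and
\eqref{eq:weak_c} follow.

Finally, fix $t\in[0,T]$ and let $k\to\infty$ in \eqref{eq:identity}. By \eqref{eq:E0}
and \eqref{eq:conv_H1}, the right-hand side tends to
$E(\bv_0,c_0,\psi_0)+\int_0^t\int_\Gamma\psi\,\partial_t\xi\dS\ds$. The energy is convex
and lower semicontinuous on $L^2_\sigma(\Omega)\times(L^1(\Omega)_+)^2\times H^1(\Omega)$.
Hence $E(\bv,c,\psi)(t)\le\liminf_kE_k(t)$ by \eqref{eq:conv_t}. The term
$\int_0^t\Diss_k\ds$ is a sum of squared weighted $L^2$-norms of functions that
converge weakly by \eqref{eq:conv_H1} and \eqref{eq:conv_drift}. Its lower limit is
thus at least $\int_0^t\Diss(\bv,c,\psi)\ds$. This proves \eqref{eq:energy}.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof (of Lemma~\ref{lem:compact})]
The expression
$\sum_j2^{-j}\min\{1,|\int_\Omega(f-g)\cdot\phi_j\dx|\}$
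defines a metric on $K$ whose topology is coarser than the weak topology. Since $K$
is weakly compact, the two topologies coincide. The maps $u_k$ are equicontinuous
for this metric. The Arzel\`a--Ascoli theorem therefore gives a weakly continuous
$u\colon[0,T]\to K$ and a subsequence with $u_k(t)\wto u(t)$ for every $t$.

Let $Z$ be the dual of $C^1(\overline\Omega;\R^m)$. The embedding
$C^1(\overline\Omega)\hookrightarrow L^\infty(\Omega)$ is compact, and by duality so is
$L^1(\Omega)\hookrightarrow Z$. Hence $u_k(t)\to u(t)$ in $Z$ for every $t$. As $K$ is
bounded, dominated convergence gives $u_k\to u$ in $L^1(0,T;Z)$. The embedding
$W^{1,1}(\Omega)\hookrightarrow L^1(\Omega)$ is compact too, so Ehrling's lemma yields,
for every $\delta>0$,
\[
 \norm{u_k-u_l}_{L^1(Q)}\le\delta\norm{u_k-u_l}_{L^1(0,T;W^{1,1}(\Omega))}
 +C(\delta)\norm{u_k-u_l}_{L^1(0,T;Z)} .
\]
Thus $(u_k)$ is a Cauchy sequence in $L^1(Q)$, and its limit is $u$.
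\end{proof}

\end{document}
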